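# Monopoly in interacting urns: any number of urns, many phase transitions, and counterexamples to two conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Qin's theorem on two interacting urns with polynomial reinforcement to any number of urns and to all regular strong reinforcements, with sharper bounds. For these weights, interaction $p\ge 1/2$ always forces monopoly, and every $p>0$ does so exactly when the index of the weight is $1$. For $W(n)=n^\alpha$ with $\alpha\ge4$, the number of phase transitions grows at least like a power of the number of urns, whereas two urns have exactly one. We also disprove Launay's 2012 conjecture on simultaneous drawing, already with weights $W(n)\sim n^2$, and Qin's conjecture for non-decreasing weights.

## 1. Introduction

### The model

There are $d\ge2$ urns. At time $n$, urn $i$ holds $B_n(i)$ black and $R_n(i)$ red balls, and the totals over all urns are $B_n^*,R_n^*$. Fix weights $W(0)\ge0$ and $W(n)>0$ for $n\ge1$, and put
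$$Q(b,r)=\frac{W(b)}{W(b)+W(r)},\qquad Q_n(i)=Q(B_n(i),R_n(i)),\qquad Q_n^*=Q(B_n^*,R_n^*).$$
At step $n+1$ each urn independently receives one ball. In urn $i$ it is black with probability
$$\pi_n(i)=pQ_n^*+qQ_n(i),\qquad q=1-p.$$

Throughout, $0<p\le1$. The initial composition is arbitrary, provided these quantities are defined and $0<Q_0^*<1$. Every finite sequence of draws then has positive probability.

*Monopoly* is the event $\mathcal M$ that only one colour is drawn from some time on. The weight $W$ is *strong* if $\sum_{n\ge1}1/W(n)<\infty$. For a single urn, this is equivalent to almost sure monopoly [D].

### Previous results

* Launay [L1] introduced the model. When $\liminf W(n+1)/W(n)>1$, he found the phase transition at $p=1/2$, for every $d$. He conjectured that polynomial weights give monopoly for every $p>0$.
* Qin [Q] disproved this for $d=2$ and power or polynomial weights of degree $\alpha>1$. He proved that the proportions converge, and that $\mathbb P(\mathcal M)<1$ if
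$$p\le \frac{\min(\alpha-1,2)}{6\alpha},\qquad\text{or if }\ \alpha\ge3\ \text{ and }\ p\le\frac12-\frac{\log\alpha}{\alpha}.\tag{1.1}$$
He also proved $\mathbb P(\mathcal M)=1$ for $p$ in a neighbourhood of $[\min(\frac12,1-\frac1\alpha),1]$.
* Xia [X] answered Qin's questions about the two-urn threshold. For $d=2$ and $W(n)=n^\alpha$ there is a single critical point $p_\alpha$. Xia characterised it, found its asymptotics as $\alpha\downarrow1$, and showed that it is not monotone in $\alpha$.
* For $p=1$, Launay [L2] proved monopoly for non-decreasing strong weights. Qin [Q] relaxed monotonicity to conditions on the total variation of $1/W$.

Two conjectures from the list in [Q, Section 7] remained.

**Conjecture A** (Launay [L2]). If $p=1$ and $W$ is strong, then $\mathbb P(\mathcal M)=1$.

**Conjecture B** (Qin [Q]). If $p>1/2$, then $\mathbb P(\mathcal M)=1$ for a large class of strong weights. Qin suggests the class of all non-decreasing strong weights.

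### New results

Call a strong weight *regular of index* $\alpha\in[1,\infty]$ if $W(n)/n$ is eventually non-decreasing and
$$n\log\frac{W(n+1)}{W(n)}\longrightarrow\alpha .$$
The left side is a discrete form of the characteristic exponent in [O]. When $\alpha>1$, the limit implies the other two requirements. Examples are $n\log^2(n+1)$ (index $1$), powers and polynomials of degree $\alpha>1$, and $e^{\sqrt n}$, $2^n$, $n!$ (index $\infty$).

For $1<\alpha<\infty$ define
$$p_0(\alpha)=\max_{0\le t\le1}\frac{t-t^\alpha}{1+t}.$$

**Theorem 1.** Let $d\ge2$ and let $W$ be regular of index $\alpha$.

(a) If $\alpha=1$, then $\mathbb P(\mathcal M)=1$ for every $p>0$.

(b) If $1<\alpha<\infty$, the proportions in all urns converge almost surely. For $p<p_0(\alpha)$, each of the $2^d$ assignments of eventual majority colours to the urns has positive probability, so $\mathbb P(\mathcal M)<1$. On the other hand, $\mathbb P(\mathcal M)=1$ for $p$ in a neighbourhood of
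$$\Big[\min\Big(\tfrac12,\ 1-\tfrac1\alpha,\ p_0(\alpha)+\tfrac1\alpha\Big),\ 1\Big].$$

(c) If $\alpha=\infty$, then $\mathbb P(\mathcal M)=1$ if and only if $p\ge1/2$.

So Conjecture B holds for all regular weights, even at $p=1/2$.

Part (b) improves (1.1) for every $\alpha$. Taking $t=\alpha^{-1/(\alpha-1)}\ge 1/e$, and then $t=t_0:=\alpha^{-1/\alpha}>2/3$, gives
$$p_0\ge\frac{\alpha-1}{(e+1)\alpha},\qquad p_0>\frac12-\frac{\log\alpha}{4\alpha}-\frac{3}{5\alpha}.$$
The maximiser is at most $\alpha^{-1/(\alpha-1)}\le t_0$, so $p_0\le t_0/(1+t_0)$. Hence, uniformly in $d$, every phase transition occurs at
$$p=\frac12-\frac{\log\alpha}{4\alpha}+O(1/\alpha)\qquad(\alpha\to\infty).$$
This applies in particular to the two-urn threshold $p_\alpha$.

For many urns, the window left by (b) cannot be replaced by a single threshold.

**Theorem 2.** For each $\alpha\in[4,\infty)$ there is $\beta>0$ such that, for all large $d$, there are $k\ge d^{\beta}$ and $0<p_1<p_2<\dots<p_{2k}<1/2$ with the following property. For every regular weight of index $\alpha$, in particular $W(n)=n^\alpha$, we have $\mathbb P(\mathcal M)=1$ at $p_1,p_3,\dots$ and $\mathbb P(\mathcal M)<1$ at $p_2,p_4,\dots$.

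The last two theorems show what happens without regularity.

**Theorem 3.** Let $d\ge2$ and $p=1$. Let $V$ be a positive sequence, and put $\gamma_n=\log n\cdot\log\frac{V(n+1)}{V(n)}$.

(a) If $\gamma_n\to0$, there is a positive $W$ with $W(n)/V(n)\to1$ such that, from every initial composition, $B_n^*-R_n^*=O(\log^2n)$ with positive probability.

(b) If $\liminf\gamma_n>0$, then $\mathbb P(\mathcal M)=1$ for every $W$ with $W(n)/V(n)\to1$.

Thus **Conjecture A is false for every $d\ge2$**, with $W(n)\sim n^2$ or even $W(n)\sim e^{n^{0.99}}$. Part (b) shows that the growth scale in (a) is optimal.

**Theorem 4.** Let $d\ge 2$ and $0<p<1$. Let $W$ be constant on each interval $[2^{2^k},2^{2^{k+1}})$. Then, with positive probability, the proportion of black balls tends to $1/2$ in every urn.

Such a $W$ can be non-decreasing and larger than any prescribed sequence. So **Conjecture B is false for the class of all non-decreasing strong weights**, at every $p<1$.

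The gradient-system approach in Section 3 follows [Q]. Reductions of the two-urn equilibria to one scalar equation appear in [Q] and [X]. Unstable limits are usually excluded by theorems going back to Pemantle [P]; see [BF] for cooperative systems. Here we use a monotone coupling instead, which also works at indices $1$ and $\infty$. Sections 6 and 7 are independent of Sections 3–5.

## 2. Tools

A *pool* is either one urn or the union of all urns. Write
$$D_n(i)=B_n(i)-R_n(i),\qquad D_n^*=B_n^*-R_n^*,\qquad s_n(i)=\frac{D_n(i)}{B_n(i)+R_n(i)}.$$
For a vector $s$, let $\bar s$ be the average of its coordinates and $|s|$ its $\ell^1$ norm. The *drift* of a process is its conditional expected increment. The drift of $D_n(i)$ is $2\pi_n(i)-1$, and
$$s_{n+1}(i)-s_n(i)=\tfrac1n\big(2\pi_n(i)-1-s_n(i)+\zeta_{n+1}(i)\big)+O(n^{-2}).\tag{2.1}$$
Here the $\zeta_n$ are bounded martingale differences, so $\sum\zeta_{n+1}/n$ converges almost surely.

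We use Lévy's 0–1 law and the conditional Borel–Cantelli lemma. The latter says that a sum of adapted indicators is finite exactly when the sum of their conditional probabilities is, and that otherwise the two sums are asymptotic. By Azuma's inequality, a martingale $M$ with bounded increments satisfies
$$\mathbb P\big(|M_n-M_{n_0}|\le n^{3/5}\text{ for all }n\ge n_0\mid\mathcal F_{n_0}\big)\to1\quad\text{uniformly as }n_0\to\infty.\tag{2.2}$$

In Sections 2–5, $W$ is regular of index $\alpha$. Then $L(n)=W(n)/n$ is eventually non-decreasing and tends to infinity. For finite $\alpha$ put
$$H(s)=\frac{(1+s)^\alpha-(1-s)^\alpha}{(1+s)^\alpha+(1-s)^\alpha}.$$
We have $W(\lfloor tn\rfloor)/W(n)\to t^\alpha$ locally uniformly in $t>0$, and $W$ eventually increases to infinity. Therefore
$$2Q(b,r)-1-H\Big(\frac{b-r}{b+r}\Big)\to0\quad\text{uniformly as }b+r\to\infty.\tag{2.3}$$
For $\alpha=\infty$, (2.3) holds with $H=\operatorname{sign}$ on each set $|b-r|\ge\varepsilon(b+r)$.

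**Lemma 5.** Let $Z_n$ be an adapted process with values in the non-negative integers, increments in $\{0,\dots,d\}$, and drift $\mu_n$. If $Z_n$ is eventually positive, then $\log Z_n-\sum_{k<n,\,Z_k>0}\mu_k/Z_k$ converges almost surely.

*Proof.* Put $\xi_k=Z_{k+1}-Z_k$. Since $Z$ leaves each integer at most once, $\sum(\xi_k/Z_k)^2\le d^2\sum_{j\ge1}j^{-2}$. So the martingale $\sum(\xi_k-\mu_k)/Z_k$ is bounded in $L^2$, and $\sum|\xi_k/Z_k-\log(1+\xi_k/Z_k)|<\infty$. ∎

Qin [Q] proved the next statement for two urns, under a tail condition that excludes index $1$.

**Lemma 6.** Almost surely, $s_n\to\pm\mathbf 1$ implies monopoly.

*Proof.* Suppose that $R_n:=R_n^*\to\infty$ and $x_n:=R_n/n\to0$. Split this event according to the set $I$ of urns that ever contain a red ball. We may then regard $R_n$ as $\sum_{i\in I}R_n(i)$ for a fixed $I$. Let $\mu_n$ be the drift of this sum.

For large $n$ we have $\lambda_n:=L(R_n)/L(n-R_n)\le1$. For $i\in I$, monotonicity of $L$ gives
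$$1-Q_n(i)\le\frac{\lambda_nR_n(i)}{n-(1-\lambda_n)R_n},\qquad 1-Q_n^*\le\frac{\lambda_nR_n}{dn-(1-\lambda_n)R_n}.$$
Hence $\nu_n:=n\mu_n/R_n\le\lambda_n/(1-(1-\lambda_n)x_n)\le1$. Rearranging, with $x_n\le1/2$,
$$\nu_n\le\lambda_n\big(1+2x_n(1-\nu_n)\big).\tag{2.4}$$

The drift of $x_n$ is $-x_n(1-\nu_n)/(n+1)$, and its martingale part converges. So $\sum x_n(1-\nu_n)/n<\infty$. By this and Lemma 5, there are sequences $u_n=\log R_n+o(1)$ and $t_n=\log n+o(1)$ with
$$u_{n+1}-u_n=\frac{\nu_n}{n},\qquad t_{n+1}-t_n=\frac{1+2x_n(1-\nu_n)}n.$$
Put $\ell(t)=L(\lfloor e^t\rfloor)$. For large $n$, (2.4) gives
$$\int_{u_n+1}^{u_{n+1}+1}\frac{dt}{\ell(t)}\le\frac{u_{n+1}-u_n}{L(R_n)}\le\frac{t_{n+1}-t_n}{L(n-R_n)}\le\int_{t_n-1}^{t_{n+1}-1}\frac{dt}{\ell(t)}.$$
Since $W$ is strong, $\int^\infty dt/\ell(t)<\infty$. Summing from $n$ to infinity yields $u_n+1\ge t_n-1$, which contradicts $x_n\to0$. ∎

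**Lemma 7.** Let $J=\prod_i[l_i,u_i]$ be a box whose interior meets $(-1,1)^d$. Suppose there is $\eta>0$ such that, for large $n$, $s_n\in J$ implies $2\pi_n(i)-1\in[l_i+\eta,u_i-\eta]$ for all $i$. Then, with positive probability, $s_n\in J$ for all large $n$.

*Proof.* After decreasing $\eta$, for every large $n_0$ the event $s_{n_0}\in\prod_i[l_i+\eta,u_i-\eta]$ has positive probability. Intersect it with the events (2.2) for the martingale parts of the $D_n(i)$. By induction, $s_n(i)$ stays within $n^{-2/5}<\eta$ of $[l_i+\eta,u_i-\eta]$. ∎

Fix $n_*$ such that $W$ is non-decreasing on $[n_*,\infty)$. *Ordered copies* are copies of the process such that:

* they start at the same time, with the same urn sizes and all counts at least $n_*$;
* each starts with strictly more black balls than the previous one, in every urn;
* they use the same uniform variables, urn $i$ receiving black when its uniform is below $\pi_n(i)$.

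The probabilities $\pi_n(i)$ are monotone in the black counts. So, for two ordered copies (primes denote the upper one), $\Delta_n(i)=B_n'(i)-B_n(i)$ is non-decreasing, with drift $\pi_n'(i)-\pi_n(i)$.

**Lemma 8.** Let $E$ be a measurable set of trajectories, membership in which depends only on the tail. Let $N\ge1$. Assume:

(i) almost surely, $N+1$ ordered copies do not all lie in $E$;

(ii) almost surely on $E$, all counts tend to infinity, and for some $\delta>0$ there are infinitely many times at which every outcome of the next $N$ steps has conditional probability at least $\delta$.

Then $\mathbb P(E)=0$.

*Proof.* Take a late time $n$ as in (ii). For $j=0,\dots,N$, consider $j$ all-black steps followed by $N-j$ all-red steps. The $N+1$ resulting states can start ordered copies. By (i), from one of them $E$ fails with probability at least $1/(N+1)$. Thus $\mathbb P(E\mid\mathcal F_n)\le1-\delta/(N+1)$ infinitely often on $E$. Apply Lévy's 0–1 law. ∎

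## 3. Proof of Theorem 1(b)

Let $1<\alpha<\infty$. The function $H$ is odd and $C^1$ on $[-1,1]$, with $H'(\pm1)=0$. On $(-1,1)$,
$$H'=\alpha\frac{1-H^2}{1-s^2},\qquad H''=-2H'\,\frac{\alpha H-s}{1-s^2}.\tag{3.1}$$
On $(0,1)$ it is strictly concave and $H(s)>s$. The substitution $t=(1-s)/(1+s)$ shows that
$$p_0=\max_{0\le s\le1}\frac{H(s)-s}{1+H(s)}.\tag{3.2}$$
Put $c_p=\max_{0\le s\le1}(qH(s)-s)$. By (3.2), $c_p-p$ has the sign of $p_0-p$.

If $p<p_0$, choose $a\in(0,1)$ with $qH(a)-p>a$. By (2.3), Lemma 7 applies to each of the boxes $\prod_i\pm[a,2]$. This proves the assertion for $p<p_0$.

### 3.1 Equilibria

Define $G_i(s)=qH(s_i)+pH(\bar s)$. Its Jacobian is the symmetric matrix
$$A(s)=q\operatorname{diag}(H'(s_i))+\tfrac pdH'(\bar s)\mathbf 1\mathbf 1^{T}.$$
Let $\lambda(s)$ be its largest eigenvalue.

The only fixed points of $G$ on the boundary of $[-1,1]^d$ are $\pm\mathbf 1$. They are isolated because $A(\pm\mathbf 1)=0$. The other fixed points form a compact set $K\subset(-1,1)^d$. Call $x\in K$ *stable* if $\lambda(x)<1$, and *weakly stable* if $\lambda(x)\le1$.

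Put $g(s)=s-qH(s)$. If $p<1-1/\alpha$, then $g'$ has a unique zero $a_*\in(0,1)$, and $g$ increases from $-c_p$ to $p$ on $[a_*,1]$. On the open set
$$U=\{(p,m):0<p<1-1/\alpha,\ |m|<1,\ p|H(m)|<c_p\}$$
define analytic functions $a,b\in(a_*,1)$ and $\Theta$ by
$$g(b)=pH(m),\qquad g(a)=-pH(m),\qquad\Theta(p,m)=\frac{m+a}{a+b}.$$

For $m>a_*$ we have $g(m)<pH(m)$. It follows that $m<b$ always, and symmetrically $-a<m$. So $0<\Theta<1$. Also $\Theta(p,-m)=1-\Theta(p,m)$. Differentiating $m=\Theta b-(1-\Theta)a$ in $m$ gives
$$(a+b)\Theta_m=1-\sigma,\qquad\sigma:=pH'(m)\Big(\frac{\Theta}{g'(b)}+\frac{1-\Theta}{g'(a)}\Big).\tag{3.3}$$

**Lemma 9.** The weakly stable points are exactly the vectors with $k$ coordinates equal to $b$ and $d-k$ equal to $-a$, where
$$(p,m)\in U,\qquad \Theta(p,m)=k/d,\qquad\Theta_m(p,m)\ge0.$$
Such a point is stable if and only if $\Theta_m>0$. The function $\Theta(p,\cdot)$ is never constant, and weakly stable points are isolated in $K$.

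*Proof.* Let $x$ be weakly stable, and by symmetry let $m=\bar x\ge0$. Then $g(x_i)=pH(m)$ for all $i$. Since $A_{ii}\le1$, we have $g'(x_i)>0$. Since $\lambda(0)=\alpha$, we have $x\ne0$.

The smallest coordinate $t$ of $x$ is negative. Otherwise $m>0$, and $t=qH(t)+pH(m)$ would be positive and at least $H(t)$, which is impossible for $t<1$.

So $g(-t)\le0$ with $-t>0$. By strict concavity of $H$ this forces $g'(0)<0$, that is, $p<1-1/\alpha$. All $|x_i|$ exceed $a_*$, so $(p,m)\in U$ and each $x_i$ equals $-a$ or $b$. The equation $\bar x=m$ says that $\Theta=k/d$.

Conversely, every vector of this form with $\Theta=k/d$ lies in $K$. At such a vector,
$$I-A=\operatorname{diag}(g'(x_i))-\tfrac pdH'(m)\mathbf 1\mathbf 1^T$$
is positive semidefinite exactly when $\sigma\le1$, and positive definite exactly when $\sigma<1$. Now use (3.3).

If $\Theta(p,\cdot)$ were constant, then $\Theta\equiv1/2$, $\sigma\equiv1$, and $|m|=|b-a|/2<1/2$ on its whole interval of definition. At the right endpoint we would then have $pH(m)\to c_p$, hence $a\to a_*$ and $\sigma\to\infty$. This is a contradiction.

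Fixed points near a weakly stable point have their coordinates on the same branches of $g$, so they also solve $\Theta=k/d$. Analyticity gives isolation. ∎

**Lemma 10.** If $(p,m)\in U$ and $\Theta_m\ge0$, then $p<\min(\frac12,1-\frac1\alpha,p_0+\frac1\alpha)$.

*Proof.* The bound $p<1-1/\alpha$ is part of the definition of $U$. Take $m\ge0$. Since $\sigma\le1$ and $g'<1$, we have $pH'(m)<1$.

If $p\ge q$, then $qH'(m)<1$, so $m>a_*$ and $pH(m)\ge qH(a_*)>c_p$. This contradicts $(p,m)\in U$.

Finally, (3.1) gives $1>pH'(m)\ge p\alpha(1-H(m))$. Hence $p-1/\alpha<pH(m)<qH(a_*)-a_*$. By (3.2), $p<p_0+1/\alpha$. ∎

### 3.2 The process

**Proposition 11.** Almost surely, $s_n$ converges to $\mathbf 1$, to $-\mathbf 1$, or to a weakly stable point. Each stable point is the limit with positive probability. Consequently, $\mathbb P(\mathcal M)=1$ if there is no weakly stable point, and $\mathbb P(\mathcal M)<1$ if there is a stable point.

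*Proof.* We use the following result of Benaïm [B, Propositions 4.1, 4.2 and 6.4, Remark 4.5, Theorem 5.7]. Suppose a bounded sequence satisfies
$$s_{n+1}-s_n=\tfrac1n(\nabla\Phi(s_n)+\zeta_{n+1}+o(1)),$$
where the $\zeta_n$ are bounded martingale differences, $\nabla\Phi$ is Lipschitz, and the critical values of $\Phi$ have empty interior. Then its set of limit points is almost surely a compact connected set of critical points.

The field $G(s)-s$ is a Lipschitz gradient. It is smooth near $K$, so Sard's theorem gives the condition on critical values. By (2.1) and (2.3) the result applies. In particular $G(s_n)-s_n\to0$, and (2.1) gives
$$\max_{n\le k\le Tn}|s_k-s_n|\to0\quad\text{for every }T>1.\tag{3.4}$$

Fix $\gamma>0$ and let $K_\gamma=\{x\in K:\lambda(x)\ge1+2\gamma\}$. Let $E$ be the event that all limit points lie in $K_\gamma$. We show that $\mathbb P(E)=0$ by Lemma 8. Condition (ii) holds for every $N$, because $K$ is a compact subset of the open cube.

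Take two ordered copies, the lower one in $E$. Consider a pool of $n$ balls whose imbalance $s$ lies in a compact subset of $(-1,1)$. Replacing one red ball by a black one raises the log-odds of black by $(4\alpha+o(1))/(n(1-s^2))$. So it raises $Q$ by $(H'(s)+o(1))/n$.

It follows that the sums $C_n(i)=\sum_{k<n}(\pi_k'(i)-\pi_k(i))$ diverge, and hence $\Delta_n(i)\sim C_n(i)$. It also follows that there is a deterministic $\varepsilon>0$ with this property: for large $k$, if $x\in K_\gamma$, $|s_k-x|\le\varepsilon$ and $|\Delta_k|\le\varepsilon k$, then coordinatewise
$$C_{k+1}-C_k\ge\frac{1+\gamma}{1+2\gamma}\,\frac{A(x)C_k}{k}.$$

The entries of $A$ are bounded above and below on $K$. So the Perron vector $v$ of $A(x)$ can be chosen with entries in $[c,1]$, where $c>0$ does not depend on $x$. The last display gives
$$v\cdot C_{k+1}\ge\Big(1+\frac{1+\gamma}k\Big)\,v\cdot C_k.$$

Choose an integer $T\ge2$ with $cT^\gamma>2$. By (3.4), for large $n$ a single $x$ serves for all $k\in[n,Tn]$. Thus either $|\Delta_k|>\varepsilon k$ somewhere in this interval, or
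$$|\Delta_{Tn}|\ge(c-o(1))T^{1+\gamma}|\Delta_n|.$$
So $y_j=|\Delta_{T^j}|/T^j$ eventually satisfies $y_{j+1}\ge\min(\varepsilon/T,2y_j)$. Therefore $y_j\ge\varepsilon/T$ for all large $j$.

For $N+1$ ordered copies, the $N$ consecutive differences $|\Delta_n|$ add up to at most $dn+O(1)$. So condition (i) holds once $N>dT/\varepsilon$, and $\mathbb P(E)=0$.

Let $\gamma\downarrow0$ along a sequence. By compactness and connectedness, the limit set is $\{\mathbf 1\}$, is $\{-\mathbf 1\}$, or contains a weakly stable point. In the last case it is that single point, by Lemma 9.

Now let $x$ be stable, with Perron vector $v$. The map $G$ is monotone and $G(x\pm\varepsilon v)=x\pm\varepsilon\lambda(x)v+o(\varepsilon)$. For small $\varepsilon$, $G$ therefore maps the box $[x-\varepsilon v,x+\varepsilon v]$ into its interior, and the box contains no other fixed point. Lemma 7 gives $\mathbb P(s_n\to x)>0$. The final assertion follows using Lemma 6. ∎

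Lemmas 9 and 10 and Proposition 11 give monopoly on the interval in Theorem 1(b). The set of $p\in(0,1]$ that admit a weakly stable point is closed. Indeed, such points have coordinates of both signs, so they cannot accumulate at $\pm\mathbf 1$. Monopoly therefore also holds in a neighbourhood of the interval. This proves Theorem 1(b). ∎

## 4. Proof of Theorem 2

Fix $\alpha\ge4$ and put
$$S=\{(p,m)\in U:\Theta_m>0\},\qquad p^*=\sup\{p:(p,m)\in S\text{ for some }m\}.$$
Neither depends on $d$. We show that, as $p\uparrow p^*$, the weakly stable values of $\Theta$ lie in windows that shrink faster than they move. These windows repeatedly hit and miss the lattice $\frac1d\mathbb Z$.

**Step 1: $1/\alpha<p_0<p^*\le1/2$.** Taking $t=1/2$ gives $p_0\ge7/24>1/\alpha$. Lemma 10 gives $p^*\le1/2$.

Since $c_{p_0}=p_0$, the function $\Theta(p_0,\cdot)$ is defined on all of $(-1,1)$. It equals $1/2$ at $0$. It tends to $1$ as $m\to1$, because $m<b<1$. So $S$ contains a point with $p=p_0$. Since $S$ is open, $p^*>p_0$.

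**Step 2: compactness.** Suppose $(p_n,m_n)\in U$, $\Theta_m(p_n,m_n)\ge0$ and $(p_n,m_n)\to(p^*,m)$. We claim that $(p^*,m)\in U$. We may assume $m_n\ge0$.

Since $c_{p^*}<p^*$, we have $m<1$. The values $b_n$ converge to the root $b>a_*$ of $g(b)=p^*H(m)$, and $b>m$. Thus $H'(m_n)$ and $1-\Theta=(b_n-m_n)/(a_n+b_n)$ are bounded away from zero. The inequality $\sigma\le1$ then bounds $g'(a_n)$ away from zero. So $a_n$ stays away from $a_*$, which proves the claim.

Since $S$ is open, $\Theta_m(p^*,\cdot)\le0$. By the claim, its zero set $Z$ is non-empty and compact, and contains every limit $m$ as above. By analyticity and Lemma 9, $Z$ is finite. Also $0\notin Z$, because there $\sigma>p^*\alpha>1$.

**Step 3: $\Theta_p(p^*,z)\ne0$ for $z\in Z$.** Let $f(s)=H(s)-s$. The equations defining $a$ and $b$ give
$$a_p=-\frac{f(a)}{pg'(a)},\qquad b_p=-\frac{f(b)}{pg'(b)}.$$
Hence
$$p(a+b)\Theta_p=\Theta\frac{f(b)}{g'(b)}-(1-\Theta)\frac{f(a)}{g'(a)}.$$
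By symmetry take $z>0$. Then $a<b$, and $\Theta\le1/2$ because $\Theta(p^*,\cdot)$ is non-increasing. So it suffices to show that $f/g'$ is strictly decreasing on $(a_*,1)$, that is,
$$f'g'+qfH''<0.$$

This is clear where $H'\le1$. Suppose instead that $H'(s)>1$. Then $1<H'(s)<1/q\le2$, so
$$f'g'=q(H'-1)(1/q-H')\le q/4.$$
By (3.1), $\alpha(1-H(s)^2)<2$, so $H(s)>3/5$. The point $s_0=H^{-1}(3/5)=\tanh((\log2)/\alpha)$ is less than $1/5$, and $f$ increases on $[0,s]$. Hence $f(s)\ge f(s_0)>2/5$. Also $|H''(s)|\ge2(\alpha H(s)-s)>2$. So $qf|H''|>4q/5$, as required.

**Step 4: the windows.** For $z\in Z$, put $\theta_z=\Theta(p^*,z)$ and $\kappa_z=-\Theta_p(p^*,z)\neq0$. Let $r_z$ be the order of the zero of $\Theta_m(p^*,\cdot)$ at $z$, and let $r=\max_z r_z$.

Suppose $\varepsilon>0$ is small and $\Theta_m(p^*-\varepsilon,m)\ge0$. By Step 2, $m$ is close to some $z\in Z$. Then
$$-C\varepsilon\le\Theta_m(p^*,m)\le-c|m-z|^{r_z},$$
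so $|m-z|=O(\varepsilon^{1/r_z})$. Since $\Theta(p^*,m)-\theta_z=O(|m-z|^{r_z+1})$, Taylor's formula in $p$ gives
$$|\Theta(p^*-\varepsilon,m)-\theta_z-\kappa_z\varepsilon|\le C_1\varepsilon^{1+1/r}.\tag{4.1}$$

**Step 5: counting.** Put $\delta=1/(5\,\#Z)$ and $\kappa=\min_z|\kappa_z|$. Define $\varepsilon_d$ by $C_1\varepsilon_d^{1+1/r}=\delta/d$. Let $d$ be large, and let $J\subset(0,\varepsilon_d]$ be a closed interval of length $2/(\kappa d)$. We show that both behaviours occur for $p\in p^*-J$.

*Monopoly.* For each $z$, the set of $\varepsilon\in J$ with
$$\operatorname{dist}(\theta_z+\kappa_z\varepsilon,\tfrac1d\mathbb Z)\le\delta/d$$
has measure at most $3\delta|J|$. These sets do not cover $J$. For any remaining $\varepsilon$, (4.1) and Lemma 9 show that there is no weakly stable point at $p=p^*-\varepsilon$. So $\mathbb P(\mathcal M)=1$ there.

*Failure of monopoly.* By Step 2, some $(p^*,z)$ with $z\in Z$ lies in the closure of $S$, and $S$ is semianalytic near this point. The curve selection lemma [Ło] states that a point in the closure of a semianalytic set is the initial point of a continuous curve that otherwise lies in the set.

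Take such a curve, short enough that (4.1) holds along it with this $z$. For large $d$, it has a subarc that crosses the strip $p\in p^*-J$ from one side to the other and stays in that strip. By (4.1), $\Theta$ changes by at least $2/d-2\delta/d>1/d$ along the subarc. So $\Theta$ takes a value $k/d$ on it. This gives a stable point, and $\mathbb P(\mathcal M)<1$ at that $p$.

The interval $(0,\varepsilon_d]$ contains at least $c\,d\,\varepsilon_d=c'd^{1/(r+1)}$ disjoint intervals $J$. Choose parameters of alternating type in successive intervals. This proves Theorem 2 with any $\beta<1/(r+1)$. ∎

## 5. The extreme indices

### 5.1 Proof of Theorem 1(c)

Let $\alpha=\infty$. If $p<1/2$, apply Lemma 7 to the boxes $\prod_i\pm[a,2]$ with $0<a<q-p$. This gives $\mathbb P(\mathcal M)<1$. Now let $p\ge1/2$. At large times, the majority colour in every pool has at least the weight of the minority colour.

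**Step 1: one colour gains a linear lead.** Call a time $n$ *decided* if $|2Q_n^*-1|\ge1-\frac1{2d}$. At a large decided time with $D_n^*>0$, some urn has a black majority. So the drift of $D_n^*$ is at least
$$p(d-\tfrac12)-q(d-1)\ge\tfrac14.$$
Thus $|D_n^*|$ has drift at least $1/4$ at large decided times, and at least $-d$ at all times.

Let $0<\varepsilon\le1/20$ and $E=\{|D_n^*|\le\varepsilon n\text{ for all large }n\}$. On $E$, the number $u_n$ of undecided times in $[n,2n)$ satisfies
$$2\varepsilon n\ge(n-u_n)/4-du_n-o(n).$$
Hence $u_n\ge n/(10d)$ for large $n$. At undecided times, all $\pi_n(i)$ lie in $[\frac p{4d},1-\frac p{4d}]$. So condition (ii) of Lemma 8 holds with $N=1$.

If two ordered copies both lie in $E$, then $|\Delta_n|\le\varepsilon n$ eventually. Since $\alpha=\infty$, their log-odds in the combined pool eventually differ by at least $|\Delta_n|/(\varepsilon n)$, a number at most $1$. At undecided times of the lower copy, the drift $\mu_n$ of $|\Delta_n|$ is therefore at least $c|\Delta_n|/(\varepsilon n)$, with $c=c(d)>0$. Summing over dyadic intervals,
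$$\sum_{k<n}\mu_k/|\Delta_k|\ge(c'/\varepsilon)\log n-O(1),\qquad c'=c'(d)>0.$$
For $\varepsilon<c'$ this contradicts Lemma 5. Fix such an $\varepsilon$. By Lemma 8, $|D_n^*|>\varepsilon n$ infinitely often.

Large times with $|D_n^*|\ge\varepsilon n/2$ are decided, and the martingale part of $D_n^*$ is eventually at most $\varepsilon n/4$ in absolute value. Starting from a late time $n_1$ with, say, $D_{n_1}^*>\varepsilon n_1$, induction gives
$$D_n^*\ge\varepsilon n_1+\frac{n-n_1}4-\frac{\varepsilon n}2\ge\frac{\varepsilon n}2\qquad(n\ge n_1).$$
By symmetry we work on this event. Then $\eta_n:=1-Q_n^*\to0$.

**Step 2: each urn eventually keeps its sign.** Fix $i$. At large times with $\eta_n\le1/4$ and $D_n(i)\ge0$, we have $\pi_n(i)\ge5/8$. By comparison with a biased walk, with conditional probability at least $2/5$, $D(i)$ then stays non-negative for as long as $\eta\le1/4$.

By Lévy's 0–1 law, $D_n(i)$ is eventually non-negative or eventually negative. In the first case $\liminf s_n(i)\ge1/4$, so $\pi_n(i)\to1$ and $s_n(i)\to1$. By Lemma 6 it remains to exclude the second case.

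**Step 3: no urn stays negative.** Suppose $D_n(i)<0$ eventually. Its drift is $2p-1+2qQ_n(i)-2p\eta_n$, so $p=1/2$. Then, for large $n$,
$$|D_n(i)|+\sum_{k<n}Q_k(i)=\sum_{k<n}\eta_k-M_n,\tag{5.1}$$
where $M$ is a martingale with bounded increments. Put
$$\bar\eta_n=\frac1n\sum_{k<n}\eta_k+n^{-1/3},\qquad e_n=\sup_{k\ge n}\bar\eta_k,\qquad h=\lceil3dn\,e_n\rceil.$$
Then $e_n\downarrow0$ and $h=o(n)$. For large $n$, (5.1) and (2.2) give
$$\max_{k\le3dn}|D_k(i)|\le h,\qquad\sum_{k<3dn}Q_k(i)\le h.$$

Let $X=B_n^*-\lfloor\varepsilon n/2\rfloor\ge R_n^*$. Since $B_{3dn}(i)\sim3dn/2$, each integer $x\in[X,B_n^*]$ equals $B_k(i)$ for some $k<3dn$. With at most $4h$ exceptions we have $Q_k(i)\le1/4$, and then
$$W(x+h)\ge W(R_k(i))\ge3W(x).$$
Therefore
$$h\log\frac{W(B_n^*)}{W(R_n^*)}\ \ge\sum_{x=X}^{B_n^*-h}\log\frac{W(x+h)}{W(x)}\ \ge\ \frac{\varepsilon n}2-o(n).$$
So $\eta_n\le\exp(-c/e_n)$ for large $n$.

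In particular, when $n$ is large, $\eta_k\le e_n/10$ for all $k\ge n$. For $k\ge27n$ this gives $\bar\eta_k\le\bar\eta_n/3+e_n/10$. Hence $e_{27n}\le e_n/2$. Thus $e_n$ decays polynomially, and the bound $\eta_n\le\exp(-c/e_n)$ gives $\sum\eta_n<\infty$.

By (5.1), $M$ is bounded above. Having bounded increments, it converges. Then (5.1) gives $\sum Q_k(i)<\infty$, so $D_n(i)$ converges. This is impossible, since its steps are $\pm1$. ∎

### 5.2 Proof of Theorem 1(a)

Let $\alpha=1$ and $\beta_j=\log(L(j+1)/L(j))$. These numbers are eventually non-negative, are $o(1/j)$, and have infinite sum. For $0<c_1<c_2$, exchanging the order of summation gives
$$\sum_{1/c_1\le k\le n}\frac1k\log\frac{L(\lfloor c_2k\rfloor)}{L(\lfloor c_1k\rfloor)}\sim\log\frac{c_2}{c_1}\cdot\log L(n).\tag{5.2}$$
For $b,r\ge1$ we can write $Q(b,r)=\phi(x,y)$, where
$$x=\frac b{b+r},\qquad y=\log\frac{L(b)}{L(r)},\qquad\phi(x,y)=\frac{xe^y}{xe^y+1-x}.$$
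Note that $\phi(x,0)=x$, $\phi_x\ge e^{-|y|}\ge1-|y|$ and $\phi_y=\phi(1-\phi)$.

**Step 1: convergence to a common limit.** Here $H(s)=s$, so
$$D_n(i)-D_n(j)=q\sum_{1\le k<n}(s_k(i)-s_k(j))+o(n).$$
Divide by $n$ and take the upper limit of absolute values. Since $q<1$, we get $s_n(i)-s_n(j)\to0$.

By (2.1), up to a summable error, the drift of $\bar s_n$ is $2/n$ times a weighted average of $Q-x$ over the pools. The combined pool has weight $p$ and each urn has weight $q/d$.

If $\bar s_n\ge\varepsilon>0$ and $n$ is large, then $y\ge0$, and so $Q-x\ge0$, in every pool containing a red ball. A pool without red balls contributes a summable error. The martingale part of $\bar s_n$ converges. So $\bar s_n$ crosses each interval in $(0,1)$ downwards only finitely often. The symmetric statement holds in $(-1,0)$. Hence $s_n\to m\mathbf 1$ for some $m\in[-1,1]$.

**Step 2: $0<|m|<1$ is impossible.** Suppose $0<m<1$. Choose $c_1,c_2$ with $d(1-m)/2<c_1<c_2<d(1+m)/2$. In the combined pool, eventually,
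$$Q-x\ge c\log\frac{L(\lfloor c_2n\rfloor)}{L(\lfloor c_1n\rfloor)}.$$
By (5.2) the drifts of $\bar s_n$ sum to $+\infty$, a contradiction.

**Step 3: $m=0$ is impossible.** We apply Lemma 8 to $E=\{s_n\to0\}$ with $N=1$. Condition (ii) is clear. Suppose that two ordered copies lie in $E$.

Let $\omega_k$ be the largest $|y|$ among the pools of the lower copy at time $k$. Using (5.2) with $c_2/c_1$ arbitrarily close to $1$, we get $\sum_{k<n}\omega_k/k=o(\log L(n))$.

To pass from the lower copy to the upper one, first increase $x$ and then $y$. Eventually $\phi_y\ge1/5$ along the way. So the drift $\mu_k$ of $|\Delta_k|$ satisfies
$$\frac{\mu_k}{|\Delta_k|}\ge\frac{1-\omega_k}{k+O(1)}+\frac{pd}{5|\Delta_k|}\sum_{B_k^*\le j<B_k^*+|\Delta_k|}\beta_j.\tag{5.3}$$

Fix a large $j<B_n^*$. Let $k_0$ be the first time the upper copy has more than $j$ black balls in total, and put $\Delta=|\Delta_{k_0}|\ge d$. Then $B_{k_0}^*\le j+d-\Delta$. So $\beta_j$ occurs in (5.3) at the $\lfloor\Delta/d\rfloor$ consecutive times starting from $k_0$. All these times precede $n$, and $|\Delta_k|\le2\Delta$ at each of them. The sum of $1/|\Delta_k|$ over them is at least $1/(4d)$. Hence
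$$\sum_{k<n}\frac{\mu_k}{|\Delta_k|}\ge\log n+\Big(\frac p{20}-o(1)\Big)\log L(n).$$
Lemma 5 bounds the left side by $\log n+O(1)$. Since $L(n)\to\infty$, this is a contradiction.

Thus $m=\pm1$ almost surely, and Lemma 6 finishes the proof. ∎

## 6. Proof of Theorem 3

Here $p=1$, and we write $B_n,R_n$ for the totals. At each step, black gains a $\mathrm{Bin}(d,Q(B_n,R_n))$ number of the $d$ new balls. The residue $\varrho$ of $B_n+R_n$ modulo $d$ is constant. Let $\Gamma_n=|B_n-R_n|$ be the *gap*.

The idea of (a) is as follows. When the two counts pass a place where the weight changes, the gap is multiplied by the ratio of their speeds. For $d=1$, these factors cancel over any excursion of the weight that returns to its starting value. For $d\ge2$ they need not cancel, and arbitrarily small excursions can contract the gap.

### 6.1 Contracting excursions

A *pattern* is a $d$-periodic function $\mathbb Z\to(0,\infty)$. For patterns $u,v$, consider the irreducible chain on $\mathbb Z/d\mathbb Z$ that moves from $b$ to $b+\mathrm{Bin}(d,Q_b)$, where
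$$Q_b=\frac{u(b)}{u(b)+v(\varrho-b)}.$$
Let $\bar Q(u,v)$ be the stationary mean of $Q_b$, and put $\rho(u,v)=\bar Q/(1-\bar Q)$.

The substitution $b\mapsto\varrho-b$ shows that $\rho(v,u)=1/\rho(u,v)$. In particular $\rho(u,u)=1$. If one pattern is constant, $\rho$ does not depend on $\varrho$. For constants, $\rho(y,z)=y/z$.

Call a sequence of patterns $(v_0,\dots,v_4)=(1,y,u,z,1)$ a *lens* if $y$ and $z$ are constants, all values lie in $[1,1.1]$, and
$$\kappa:=\prod_{i=1}^4\rho(v_i,v_{i-1})<1.$$

**Lemma 12.** There are lenses with all values arbitrarily close to $1$.

*Proof.* Take any non-constant pattern $u$ with values slightly above $1$. For a constant $y>0$ put $\psi(y)=y\rho(u,y)$. This is a rational function of $y$. Let $P$ be the transition matrix of the chain.

As $y\to\infty$, $y(P-I)$ converges to the generator of the cycle that jumps from $b$ to $b+1$ at rate $du(b)$. So the stationary law converges to the law proportional to $1/u(b)$. Since $yQ_b\to u(b)$,
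$$\psi(y)\to d\Big/\sum_bu(b)^{-1}.$$

As $y\to0$, $(P-I)/y$ converges to the generator of the cycle that jumps from $b$ to $b-1$ at rate $d/u(b)$. So the stationary law converges to the law proportional to $u(b)$. Since $(1-Q_b)/y\to1/u(b)$,
$$\psi(y)\to\frac1d\sum_bu(b).$$

The harmonic and arithmetic means of $u$ differ. So $\psi$ is a non-constant rational function, and it is not constant on any interval. Choose $y,z>1$, as close to $1$ as desired, with $\psi(y)<\psi(z)$. Then
$$\kappa=y\cdot\frac{\psi(y)}y\cdot\frac z{\psi(z)}\cdot\frac1z=\frac{\psi(y)}{\psi(z)}<1.\qquad∎$$

For example, when $d=2$ one finds $\psi(y)=u_{\rm h}(y+u_{\rm a})/(y+u_{\rm h})$, where $u_{\rm a}$ and $u_{\rm h}$ are the arithmetic and harmonic means of $u$. Then any $y>z$ gives $\kappa<1$.

### 6.2 Passing through one lens

**Lemma 13.** For each lens there are $\varepsilon,c,\ell_0>0$ with the following property. Let $x$ and $\ell\ge\ell_0$ be positive integers. Suppose that
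$$2x\le B_0+R_0<2x+d,\qquad\Gamma_0\le\ell/4.$$
Cut $I=[\min(B_0,R_0),x+6\ell)$ into zones $0,\dots,4$ at the points $x+\ell,\dots,x+4\ell$. Suppose that $W=Vv_i$ on zone $i$, and that $\log V$ oscillates by at most $\varepsilon$ on $I$. Let $\tau$ be the first time at which $B+R\ge2(x+5\ell)$. Then
$$\mathbb P(\Gamma_\tau\le\ell/4)\ge1-e^{-c\ell}.$$

*Proof.* Fix a small $\delta>0$. The time $\tau$ is deterministic and $O(\ell)$.

For each pair $u,v$ of patterns of the lens, and each residue $\varrho$, solve the Poisson equation
$$\chi(b)-P\chi(b)=d\,(Q_b-\bar Q(u,v))\quad\text{on }\mathbb Z/d\mathbb Z.$$
The process $B_n+\chi(B_n)-d\bar Q(u,v)n$ has bounded increments. While $B_n$ is in a zone with pattern $u$ and $R_n$ in a zone with pattern $v$, its drift is $O(\varepsilon)$. Indeed, the drift would be zero if $V$ were constant.

Apply Azuma's maximal inequality to the martingale parts of these finitely many processes. For small $\varepsilon$ and large $\ell$, with probability at least $1-e^{-c\ell}$,
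$$|(B_t-B_s)-\rho(u,v)(R_t-R_s)|\le\delta\ell\tag{6.1}$$
whenever $s\le t\le\tau$ and, throughout $[s,t)$, $B$ stays in a $u$-zone and $R$ stays in a $v$-zone.

We work on this event, with $\ell$ so large that $d\le\delta\ell$. The implied constants below are absolute. While both counts are in the same zone, (6.1) shows that the gap changes by at most $\delta\ell$.

Suppose the leader first enters zone $i$ at time $s$, with $\Gamma_s\le0.4\ell$. It overshoots the boundary by less than $d$. Up to the time $t\ge s$ at which the other colour enters zone $i$, that colour advances by at most $\Gamma_s+d$. By (6.1), the leader advances by at most $1.1\Gamma_s+O(\delta\ell)$, so it cannot leave zone $i$ in the meantime. During this crossing, (6.1) also keeps the gap below $1.1\Gamma_s+O(\delta\ell)<\ell/2$.

At time $t$ the trailing colour has advanced by $\Gamma_s+O(d)$, and it is within $d$ of the boundary. Therefore
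$$\Gamma_t=\rho(v_i,v_{i-1})\Gamma_s+O(\delta\ell).$$

Since $1.1^4/4<0.4$, this argument applies successively at all four boundaries when $\delta$ is small. The gap stays below $\ell/2$ up to time $\tau$. So both counts stay in $I$, and all four crossings are complete by time $\tau$. Consequently
$$\Gamma_\tau\le\kappa\ell/4+O(\delta\ell)\le\ell/4,$$
provided $\delta$ is small compared with $1-\kappa$. ∎

### 6.3 Proof of part (a)

Let $\gamma^*(x)=\sup_{n\ge x/2}|\gamma_n|$, which decreases to $0$. Put
$$\ell(x)=\big\lceil\log x\cdot\min(\log x,\gamma^*(x)^{-1/2})\big\rceil.$$
Choose a large integer $x_1$, and define $\ell_k=\ell(x_k)$ and $x_{k+1}=x_k+5\ell_k$. Then:

* $\ell_k$ is non-decreasing and $\ell_k=O(\log^2x_k)$;
* $\ell_k/\log k\to\infty$;
* the oscillation of $\log V$ on $[x_k-\ell_k,x_k+6\ell_k]$ tends to $0$.

By Lemma 12, choose lenses $\Lambda_1,\Lambda_2,\dots$ whose values tend to $1$. For fixed $j$ and all large $k$, the requirements of Lemma 13 on $\ell_k$ and $V$ hold for $\Lambda_j$, and the failure probability is at most $k^{-2}$. So we can choose $j(k)\to\infty$ so slowly that the same is true for $\Lambda_{j(k)}$, for all large $k$.

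Divide $[x_k,x_{k+1})$ into five intervals of length $\ell_k$. On them, let $w$ be the five patterns of $\Lambda_{j(k)}$, in order. Put $w=1$ below $x_1$, and set $W=Vw$. Then $W/V\to1$.

Let $\tau_k$ be the first time at which $B+R\ge2x_k$. We have $w=1$ on $[x_k-\ell_{k-1},x_k+\ell_k)$ and on $[x_k+4\ell_k,x_k+6\ell_k)$. So, for large $k$, Lemma 13 gives
$$\mathbb P(\Gamma_{\tau_{k+1}}\le\ell_k/4\mid\mathcal F_{\tau_k})\ge1-k^{-2}\quad\text{on }\{\Gamma_{\tau_k}\le\ell_{k-1}/4\}.$$

From any initial composition, and for $k_0$ large, the event $\Gamma_{\tau_{k_0}}\le1$ has positive probability. Since $\prod_{k\ge k_0}(1-k^{-2})>0$, with positive probability $\Gamma_{\tau_k}\le\ell_{k-1}/4$ for all $k\ge k_0$. Only $O(\ell_k)$ balls are added between $\tau_k$ and $\tau_{k+1}$. So on this event $\Gamma_n=O(\log^2n)$. ∎

### 6.4 Proof of part (b)

Choose $c>0$ with $\liminf\gamma_n>2c$. For every $\varepsilon>0$, at all large times $n$ the log-odds of the leading colour are at least
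$$c\,\Gamma_n/\log n-\varepsilon.\tag{6.2}$$
When the smaller count exceeds a constant depending on $\varepsilon$, this follows by summing the increments of $\log V$ and using $W/V\to1$. Otherwise $\Gamma_n\sim dn$, and it follows from $\log W(k)\ge(2c-o(1))k/\log k$.

Take $\delta=1/(20d)$ and $\varepsilon=\min(c\delta/2,\log2)$. At large times, each draw has the leading colour with probability at least $1/3$. When $\Gamma_n\ge\delta\log n$, this probability is at least $\frac12+c'$ for a constant $c'>0$.

From any state at a large time $n$, the leader takes every ball for the next $\lceil2\delta\log n\rceil$ steps with probability at least $n^{-1/2}$. Use this at the times $n=k^2$. The conditional Borel–Cantelli lemma gives $\Gamma_n\ge2\delta\log n$ infinitely often.

From such a time $n$, the lead dominates a random walk with drift $2dc'$ for as long as $\Gamma_{n+j}\ge\delta\log(n+j)$. With probability bounded below independently of $n$, that walk gains at least $c'j$ in its first $j$ steps, for every $j$. For large $n$ the comparison then lasts forever.

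By Lévy's 0–1 law, $\liminf\Gamma_n/n>0$ almost surely. By (6.2), the probabilities of drawing the trailing colour are summable, which gives monopoly. ∎

## 7. Proof of Theorem 4

Put $a_k=2^{2^k}$ and
$$\Gamma_n=\max_i\max\big(|B_n(i)-n/2|,\ |R_n(i)-n/2|\big).$$
The normalised totals $B_n^*/d$ and $R_n^*/d$ also lie within $\Gamma_n$ of $n/2$.

Once the counts are large, a draw from a single urn is fair unless some *level* $a_k$ separates its two counts. A draw from the combined pool is fair unless some level $a_k/d$ separates the normalised totals.

Give the level $x=a_k/d$ the tolerance $h=a_k^{2/3}$, and the level $x=a_k$ the tolerance $h=a_k^{3/4}$. For large consecutive levels $x<x'$, with tolerances $h$ and $h'$,
$$x'\ge2x,\qquad h=o(h'),\qquad x^{3/5}=o(h),\qquad h=O(x^{3/4}).$$
Let $\delta=\min(p,q)/2$ and $T=6/\delta$. The *window* of the level $x$ is the time interval $[2x-4h,\,2x+Th]$, with endpoints rounded down.

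By alternating colours, with positive probability we reach the start of a very late window with $\Gamma\le h$. Given this, by (2.2), with positive probability the martingale parts of all counts, measured from that time, stay bounded by $n^{3/5}$. We work on this event, and show by induction that $\Gamma\le h$ at the start of every later window.

*During the window of $x$.* Since $\Gamma$ changes by at most $1/2$ per step, $\Gamma_n=O(h)$ throughout the window. So no level other than $x$ can separate any counts. Hence either all single-urn draws are fair or all combined draws are fair. Each colour therefore has probability at least $\delta$ in each urn. At the end of the window, every count in every urn is at least
$$x-3h+\delta Th-o(h)>x.$$

*Between the windows of $x$ and $x'$.* All counts exceed $x$. As long as they stay below $x'$, all draws are fair, and so
$$\Gamma_n\le O(h)+O(n^{3/5})\le h'.$$
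Up to time $2x'-4h'$, this bound keeps all counts at most $x'-h'$. So the draws remain fair, and $\Gamma\le h'$ at the start of the next window.

This completes the induction. The same estimates give $\Gamma_n=O(n^{3/4})$, so every proportion tends to $1/2$. ∎
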